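\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\erem}{\hfill$\blacktriangleleft$}
\DeclareMathOperator{\spn}{span}
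\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ri}{relint}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[$K$-theory of irrational cone semigroups]{$K$-theory and classification of the $C^*$-algebras of irrational cone semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\R^D$ be a polyhedral cone with an irrational facet and $\A_C$ the reduced $C^*$-algebra of the semigroup $C\cap\Z^D$. For a class containing almost every cone, we compute $K_*(\A_C)$ in all dimensions $D\geq3$ in terms of an explicit finite complex. The main tool is a Lefschetz theorem for the hull of the semigroup. For arbitrary polyhedral cones we decide when the $K$-theory is finitely generated, and for pointed cones in $\R^3$ we compute it up to one extension. For generic boundaries we find the exact range of the Chern cocycles and the classes they fail to detect. Finally, we show that the Morita class of $\A_C$ determines any closed convex cone $C$ with non-empty interior up to $GL_D(\Z)$.
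\end{abstract}

\maketitle

\section{Introduction}

Let $C=\{x\in\R^D\,|\,v_i\cdot x\geq0,\ i=1,\dots,d\}$ be a polyhedral cone with non-empty interior, where $v_1,\dots,v_d$ are the inner unit normals of its facets. We study the reduced $C^*$-algebra $\A_C=C^*_r(\LL)$ of the semigroup $\LL=C\cap\Z^D$. It is the Toeplitz algebra of the cone, and it contains the Hamiltonians of a crystal cut along the facets of $C$. The $K$-groups of $\A_C$ and of its subquotients classify the protected states at faces, hinges and corners \cite{POS1}.

These groups are known for half-spaces and for $D=2$ \cite{DH,JK,JX,Par,PS,Jia,Cun}. The general method of Cuntz, Echterhoff and Li \cite{CEL} needs an independence condition which typically fails for pointed cones, and Cuntz raised the passage to higher dimensions in \cite{Cun}. The continuous analogue of $\A_C$ has trivial $K$-theory for pointed $C$ \cite{All}, so the problem is an arithmetic one. Polo Ojito, Prodan and Stoiber \cite{POS} took it up for irrational cones. Under a restriction on the rational dependences, they described the hull, found the boundary traces and showed that the associated Chern cocycles are non-zero. They did not determine the $K$-groups beyond $D=2$. That is the purpose of this paper.

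Put $\Lambda_i=v_i\cdot\Z^D\subset\R$ and $\rho_i=\rk\Lambda_i$. For $D\geq2$ we call the $i$-th facet \emph{rational} if $\rho_i=1$, \emph{totally irrational} if $\rho_i=D$, and \emph{mixed} otherwise. For a face $F$ of $C$, including $C$ itself, let $I(F)$ index the facets containing $F$, and let $F^*$ be the cone generated by the $v_i$ with $i\in I(F)$. Let $R_F$ be the smallest rational subspace containing $F$. Its image $\T_F$ in $\T=\R^D/\Z^D$ is the closure of the image of $F$. We call $F$ \emph{dense} if $R_F=\R^D$. Edges are faces of dimension one.

\begin{definition}
The cone $C$ is \emph{tame} if it has no mixed facet, or if it is pointed and all edges of its mixed facets are dense.
\end{definition}

Almost every choice of normals gives a tame cone. The normals need not be linearly independent, and in the absence of mixed facets the lower-dimensional faces may satisfy any rational relations. Consider the semialgebraic set
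\begin{equation}\label{eq:Y}
Y_C\;:=\;\bigcup_F\;F^*\times\T_F\;\subset\;\R^D\times\T .
\end{equation}
For a rational cone this is the Lagrangian skeleton of \cite{FLTZ} and has dimension $D$. For an irrational cone its dimension is larger. Let $S_C$ be the $D$-skeleton of a finite triangulation of the one-point compactification $Y_C^+$. We write $\Z^{(\nu)}$ for the free abelian group of rank $\nu\leq\infty$. The main result is the following:

\begin{theorema}\label{thm:main}
Let $D\geq3$, and let $C$ be a tame cone with at least two facets, not all rational. Then
\[
K_0(\A_C)\;\simeq\;\tilde K^{D}(S_C)\oplus\Z^{(\infty)},\qquad K_1(\A_C)\;\simeq\;\tilde K^{D+1}(S_C).
\]
In particular, if $C$ is pointed and none of its edges lies in a rational hyperplane, then $K_0(\A_C)\simeq\Z^{(\infty)}$ and $K_1(\A_C)=0$.
\end{theorema}

The last case covers almost every pointed cone. It also covers the monoid of totally non-negative integers of any totally real number field of degree at least three.

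For the proof we map the suspended hull of $\LL$ to $Y_C$ by recording the point of the cone nearest to the observer. This map behaves like the inclusion of a hyperplane section: it is an isomorphism on integral cohomology below degree $D$, and it is injective with free cokernel in degree $D$ (Theorem \ref{thm:lef}). The argument needs no parametrization of the hull, which is cut along translates of the facets rather than along whole hyperplanes. The comparison of a hull with a torus comes from the theory of projection patterns \cite{FHK}, and our filtrations by Heaviside functions are modelled on \cite{VG}.

\medskip

The next two results do not assume tameness. For $J\subset\{1,\dots,d\}$ write $A_Jx=(v_j\cdot x)_{j\in J}$, and let $A=A_{\{1,\dots,d\}}$.

\begin{theorema}\label{thm:fg}
For any polyhedral cone, $K_*(\A_C)$ is finitely generated if and only if every face $F$ satisfies
\begin{equation}\label{eq:fg}
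\rk A_J(\Z^D\cap R_F)\;=\;\sum_{j\in J}\rho_j
\end{equation}
for all $J\subset I(F)$ such that the forms $(v_j)_{j\in J}$ are linearly independent on $R_F$. Otherwise $K_0(\A_C)$ has infinite rank.
\end{theorema}

This parallels the finiteness criteria for projection patterns in \cite{FHK,Jul}. In dimension three, let ${\rm PL}(\partial C)$ be the group of continuous functions on $\partial C$ which on each facet have the form $x\mapsto n\cdot x$ with $n\in\Z^3$. It contains $\Z^3$ as the subgroup of linear functions.

\begin{theorema}\label{thm:three}
For every pointed polyhedral cone $C\subset\R^3$ one has
\[
K_1(\A_C)\;\simeq\;{\rm PL}(\partial C)/\Z^3 .
\]
Moreover $K_0(\A_C)=\Z[1]\oplus K'$, with an exact sequence
\[
0\to\Big(\Z^3\big/\sum_{e}(\Z^3\cap e^\perp)\Big)\oplus\Z^{(\nu)}\to K'\to\Big(\bigoplus_{i=1}^d\Lambda_i\Big)\big/A\Z^3\to0 .
\]
Here $e$ runs over the edges and $\nu=\sum_e\nu_e$ is given by \eqref{eq:nu}. The sequence splits if some facet is totally irrational.
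\end{theorema}

We then turn to the numerical invariants of \cite{POS}. There the normals are linearly independent, and each set $I$ of facets has a boundary algebra $\I_I$ with a trace and with Chern cocycles ${\rm Ch}_{I,\bf w}$, where ${\bf w}=(w_1,\dots,w_m)$. Let $\Delta_I\subset K_0(\I_I)$ be the subgroup generated by the diagonal projections.

\begin{theorema}\label{thm:chern}
Let $r=|I|\geq1$. Assume that the facets in $I$ are totally irrational and that their intersection is dense.
\begin{enumerate}[(i)]
\item $K_*(\I_I)\simeq\Delta_I\oplus\bigoplus_{m\geq1}\ext^{r+m}\Z^D$, where the $m$-th summand has the parity of $m$. One has $\Delta_I\simeq\Z^D$ for $r=1$ and $\Delta_I\simeq\Z^{(\infty)}$ for $r\geq2$.
\item The range of the trace on $K_0(\I_I)$ is generated by the products $\prod_{i\in I}\lambda_i$ with $\lambda_i\in\Lambda_i$. For $m\geq1$, the range of ${\rm Ch}_{I,\bf w}$ is generated, up to a normalization constant, by the minors of order $r+m$ of the matrix with rows $(v_i)_{i\in I},w_1,\dots,w_m$.
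\item If the minors of order $r$ of $A_I$ are linearly independent over $\Q$, then $\Delta_I$ is the common kernel of the Chern cocycles of positive degree.
\end{enumerate}
\end{theorema}

Thus at a generic boundary the Chern numbers classify $K_1$. They classify $K_0$ for $r=1$, and they vanish on a subgroup of infinite rank for $r\geq2$.

\medskip

Our last result settles the isomorphism problem, also for non-polyhedral cones. For totally irrational half-spaces and isomorphisms it goes back to Douglas \cite{Dou}. The proof adapts the real-valued index of \cite{CDSS}.

\begin{theorema}\label{thm:class}
Let $C\subset\R^D$ and $C'\subset\R^{D'}$ be closed convex cones with non-empty interior. Then $\A_C$ and $\A_{C'}$ are Morita equivalent if and only if $D=D'$ and $gC=C'$ for some $g\in GL_D(\Z)$.
\end{theorema}

We obtain no formula for the $K$-groups of non-tame cones outside Theorem \ref{thm:three}. Remark \ref{rem:sharp} shows that Theorem \ref{thm:main} can fail for them.

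\section{Semigroup $C^*$-algebras of cones}

This section reduces the problem to topology and introduces a factor of the hull. We write $V=\R^D$ and $\Gamma=\Z^D$. Cohomology means sheaf cohomology \cite{Bre}, with integer coefficients unless stated otherwise. The $K$-theory of a locally compact space has compact supports.

\medskip

Let $C$ be a closed convex cone with non-empty interior, and let $e_\gamma\in\ell^\infty(\Gamma)$ be the indicator function of $\gamma+\LL$. Let $X$ be the spectrum of the $C^*$-algebra generated by the $e_\gamma$, $\gamma\in\Gamma$. This totally disconnected $\Gamma$-space is covered by the compact open sets $\{e_\gamma=1\}$, and $\Gamma$ maps onto a dense orbit. The map $x\mapsto\{-\gamma\,|\,e_\gamma(x)=1\}$ identifies $X$ with the $\Z^D$-hull of $\LL$, and $\A_C$ is the full corner $e_0(C_0(X)\rtimes\Gamma)e_0$; see \cite[Section 2]{POS}.

For a second countable locally compact $\Gamma$-space $B$ put $\Omega(B)=(B\times V)/\Gamma$, with the diagonal action. Morita equivalence and the Connes--Thom isomorphism \cite{Con} give a natural isomorphism
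\begin{equation}\label{eq:thom}
K_j(C_0(B)\rtimes\Gamma)\;\simeq\;K^{j+D}(\Omega(B)).
\end{equation}
If $B$ is totally disconnected, then $\Omega(B)$ has covering dimension $D$ and
\begin{equation}\label{eq:hom}
H^j_c(\Omega(B))\;\simeq\;H_{D-j}(\Gamma,C_c(B,\Z)).
\end{equation}
In that case the last step of the Atiyah--Hirzebruch filtration is the image of $H^D_c(\Omega(B))$. Under \eqref{eq:thom} it is the subgroup generated by the projections of $C_0(B)$. We also recall that the differentials of the Atiyah--Hirzebruch spectral sequence have torsion image.

\medskip

From here to the end of Section \ref{sec:chern}, the cone is polyhedral and $d\geq1$. Let $Z\subset\bar V$ be the closures of $A\Gamma\subset AV$ in $(-\infty,\infty]^d$. We embed $V_F:=V/\spn F$ in $(-\infty,\infty]^d$ by using $v_i\cdot x$ as the $i$-th coordinate for $i\in I(F)$, and $\infty$ for all other $i$. Put
\[
\Gamma_F=\Gamma\cap R_F,\qquad Z_F=(\Gamma+R_F)/\spn F,\qquad W_F=R_F/\spn F .
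\]
Then $Z_F$ is a closed subgroup of $V_F$ with identity component $W_F$.

\begin{lemma}\label{lem:strata}
One has $\bar V=\bigsqcup_FV_F$ and $Z=\bigsqcup_FZ_F$.
\end{lemma}

\begin{proof}
Let $Ax_k\to z$, and let $I$ index the finite coordinates of $z$. Choose a bounded sequence $y_k$ with $A_Iy_k=A_Ix_k$. For large $k$, the forms $v_i$ vanish at $x_k-y_k$ for $i\in I$ and are positive there for $i\notin I$. Hence $I=I(F)$ for a face $F$, and $z\in V_F$. If all $x_k$ lie in $\Gamma$, then $z\in Z_F$.

Conversely, let $f\in\ri F$ and $x\in V$. Then $A(x+kf)$ tends to the class of $x$ in $V_F$. The closure of the image of $F$ in $\T$ is a compact semigroup, hence a group, hence $\T_F$. If $x\in\Gamma+R_F$, the set $x+kf+F$ therefore comes within $1/k$ of some $n_k\in\Gamma$. The sequence $An_k$ has the same limit.
\end{proof}

Applying the lemma to the $i$-th facet and changing signs, we find for every $t\in\overline{\Lambda_i}$ a sequence $\gamma_k\in\Gamma$ with
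\begin{equation}\label{eq:deep}
v_i\cdot\gamma_k\to t,\qquad v_j\cdot\gamma_k\to-\infty\quad(j\neq i).
\end{equation}

\begin{proposition}
The map $A\colon\Gamma\to Z$ extends to a continuous, proper, equivariant surjection $\pi\colon X\to Z$.
\end{proposition}

\begin{proof}
Fix $\gamma\in\Gamma$ and take $\gamma_k$ as in \eqref{eq:deep}. For large $k$, the function $e_{\gamma_k}$ agrees on $\gamma+\LL$ with the indicator function of $\{v_i\cdot n\geq v_i\cdot\gamma_k\}$. The thresholds obtained in this way are dense in $\overline{\Lambda_i}$. Hence $e_\gamma(n)\arctan(v_i\cdot n)$ belongs to $C_0(X)$, which gives the continuous extension. If $\pi(x)>A\gamma$ in all coordinates, then $e_\gamma(x)=1$. Thus $\pi$ is proper, and its image is closed and dense.
\end{proof}

We put $X_F=\pi^{-1}(Z_F)$. The algebra $e_0(C_0(X_F)\rtimes\Gamma)e_0$ describes the observables localized along $F$.

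\section{Cohomology of the hull of cone semigroups}

In this section we prove the Lefschetz theorem. We first compare $\Omega(Z)$ with $Y_C$, and then $\Omega(X)$ with $\Omega(Z)$.

\medskip

For $y\in(-\infty,\infty]^d$ let $q(y)$ be the shortest vector $q\in V$ with $Aq+y\geq0$. The function $q$ is continuous. Indeed, let $y_k\to y$ and let $u$ be interior to $C$. For each $\epsilon>0$, the vector $q(y)+\epsilon u$ satisfies the constraints of $y_k$ for large $k$. So $\limsup|q(y_k)|\leq|q(y)|$, and every cluster point of $q(y_k)$ equals $q(y)$. The function is also proper, since $|q(y)|\geq-y_i$ for all $i$. Define
\[
\Phi\colon\Omega(Z)\to V\times\T,\qquad\Phi[z,x]=(q,\;q-x),\quad q=q(z-Ax).
\]
This map is proper because $x$ can be taken in the unit cube. We filter $Z$ and $Y_C$ by the closed subsets formed by the $Z_F$, respectively the $F^*\times\T_F$, with ${\rm codim}\,F\leq s$.

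\begin{proposition}\label{prop:phi}
The map $\Phi$ takes values in $Y_C$ and preserves the filtrations. On the subquotients it induces isomorphisms
\[
H^*_c(\ri F^*\times\T_F)\;\simeq\;H^*_c(\Omega(Z_F)).
\]
Consequently $\Phi^*\colon H^*_c(Y_C)\to H^*_c(\Omega(Z))$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $z\in Z_F$ be the class of $g\in\Gamma+R_F$. Then $p=g-x+q$ lies in $C+\spn F$. The indices $i\in I(F)$ with $v_i\cdot p=0$ form the set $I(F')$ of a face $F'\supset F$, and $p\in\spn F'$. These are the active constraints, so minimality of $|q|$ gives $q\in F'^*$. Also $q-x=p-g\in\Gamma+R_{F'}$. Hence $\Phi[z,x]\in F'^*\times\T_{F'}$, which proves the first claim.

Let $y$ be the orthogonal projection of $x-g$ to $F^\perp$. Then $[z,x]\mapsto(y,y-x)$ is a homeomorphism $\Omega(Z_F)\simeq F^\perp\times\T_F$. If $y\in F^*$, then $q=y$. If $q\in\ri F^*$, then $F'=F$, so $p\in\spn F$ and again $q=y$. In these coordinates, the preimage of $\ri F^*\times\T_F$ in the subquotient is therefore $\ri F^*\times\T_F$, and $\Phi$ is the identity on it. The induced map is extension by zero. It is an isomorphism because $\ri F^*$ is open and convex in $F^\perp$. The five lemma gives the last claim.
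\end{proof}

Next we describe the sheaf $\F=\pi_*\Z$ on $Z$. Let $h_{i,a}$ be the indicator function of $\{v_i\cdot x\geq a\}$, where $a\in\R$, and put $h_{i,\infty}=0$. Polynomials have integer coefficients throughout. Since $\pi$ is proper and $\Gamma$ is dense in $X$, a section of $\F$ over an open set $O$ is a function on $\Gamma\cap A^{-1}(O)$ which agrees near each point of $O$ with a polynomial in the $e_\gamma$. Define $\E_k$ in the same way, using polynomials in the $h_{i,a}$ with $i\leq k$. Then
\[
\Z=\E_0\subset\E_1\subset\dots\subset\E_d,\qquad\Z\subset\F\subset\E_d .
\]
If the $k$-th facet is rational, then $\E_k=\E_{k-1}$. We set $\F_k=\F\cap\E_k$.

Near $z\in Z$ the function $h_{i,a}$ is constant unless $a=z_i$. Let $\Sigma_k(z)\subset\{0,1\}^k$ be the set of vectors $(h_{i,z_i}(n))_{i\leq k}$ which occur for lattice points $n$ with $An$ arbitrarily close to $z$. The stalk of $\E_k$ at $z$ is then the group of all functions $\Sigma_k(z)\to\Z$.

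An equivariant sheaf $\G$ on a $\Gamma$-space $B$ induces a sheaf on $\Omega(B)$, denoted by the same letter. Put $\HH^j(\G)=H^j_c(\Omega(B),\G)$.

\begin{definition}
The sheaf $\G$ is \emph{thin} if $\HH^j(\G)=0$ for $j<D$ and $\HH^D(\G)$ is free abelian.
\end{definition}

Thin sheaves are closed under direct sums and extensions. Suppose that $\G=\bigoplus_{\gamma\in\Gamma/P}\gamma\G_0$ for a subgroup $P$ and a $P$-equivariant sheaf $\G_0$. On $\Omega(B)$, the sheaf $\G$ is then the direct image with proper supports of $\G_0$ under a covering map, so
\begin{equation}\label{eq:ind}
\HH^j(\G)\;\simeq\;H^j_c\big((B\times V)/P,\G_0\big).
\end{equation}
If $P$ acts freely and properly on a space $B_0$, then $(B_0\times V)/P\to B_0/P$ is an oriented affine bundle of rank $D$. Hence
\begin{equation}\label{eq:shift}
H^j_c\big((B_0\times V)/P,\G_0\big)\;\simeq\;H^{j-D}_c(B_0/P,\G_0).
\end{equation}

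\begin{proposition}\label{prop:thin}
Let $B$ be $Z$ or one of the $Z_F$. Suppose that $P_k:=\Gamma\cap v_k^\perp$ acts freely and properly on $B\cap\{z_k<\infty\}$, as it does if the $k$-th facet is totally irrational. Then every invariant subsheaf $\G$ of $(\E_k/\E_{k-1})|_B$ is thin.
\end{proposition}

\begin{proof}
Locally, a section of $\G$ is supported in finitely many of the disjoint closed sets $B_a=B\cap\{z_k=a\}$, $a\in\R$. Hence $\G=\bigoplus_a\G_a$ with $\G_a$ supported in $B_a$. The group $\Gamma$ permutes the indices with stabilizer $P_k$. By \eqref{eq:ind} and \eqref{eq:shift},
\[
\HH^j(\G)\;\simeq\;\bigoplus_{a\in\R/\Lambda_k}H^{j-D}_c(B_a/P_k,\G_a),
\]
which vanishes for $j<D$.

Let $f$ be a germ of $\E_k$ at $z$ and let $s\in\{0,1\}^{k-1}$. Consider the integer $f(s,1)-f(s,0)$ if both arguments lie in $\Sigma_k(z)$, and $0$ otherwise. These integers all vanish exactly when $f$ lies in $\E_{k-1}$. They stay bounded along a section with compact support modulo $P_k$, because finitely many polynomials represent it. Thus $H^0_c(B_a/P_k,\G_a)$ embeds in the group of bounded integer-valued functions on the set $B_a\times\{0,1\}^{k-1}$. By N\"obeling's theorem \cite{Nob}, the bounded integer-valued functions on any set form a free abelian group.
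\end{proof}

Mixed facets need a finer filtration. The following statement is proved in the appendix.

\begin{proposition}\label{prop:mixed}
Let $C$ be pointed and tame, and number the facets so that the mixed ones are those with index $k>m$. Then $\F/\F_m$ is thin.
\end{proposition}

Let $\Psi\colon\Omega(X)\to Y_C$ be the composite of $\Omega(\pi)$ and $\Phi$. Relative groups of a map are those of its mapping cylinder.

\begin{theorem}\label{thm:lef}
Let $C$ be tame. The relative groups $H^j(Y_C^+,\Omega(X)^+)$ of $\Psi$ vanish for $j\leq D$ and are free for $j=D+1$. In particular,
\[
\Psi^*\colon H^j_c(Y_C)\to H^j_c(\Omega(X))
\]
is bijective for $j<D$ and injective with free cokernel for $j=D$.
\end{theorem}

\begin{proof}
The map $\Omega(\pi)$ is proper with totally disconnected fibres, so it has no higher direct images. Together with Proposition \ref{prop:phi}, this identifies the $j$-th relative group with $\HH^{j-1}(\F/\Z)$. Number the mixed facets last. For the other indices, $\F_k/\F_{k-1}\subset\E_k/\E_{k-1}$ is zero or thin by Proposition \ref{prop:thin}. The remaining quotient is zero or thin by Proposition \ref{prop:mixed}. Hence $\F/\Z$ is thin.
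\end{proof}

\section{$K$-groups in the cone geometry}

We now prove Theorems \ref{thm:fg}, \ref{thm:main} and \ref{thm:three}, in this order.

\medskip

A \emph{step function} on an affine space is an integer-valued function which is constant on the cells of a finite hyperplane arrangement. Its \emph{jump} across a cooriented hyperplane is the difference of its one-sided limits. The jump is a step function on that hyperplane, defined almost everywhere. It depends only on the almost everywhere class of the function, and it vanishes unless the hyperplane belongs to the arrangement. A subset $B\subset I(F)$ is a \emph{basis} if the forms $(v_j)_{j\in B}$ are coordinates on $W_F$.

\begin{proposition}\label{prop:rank}
If the face $F$ satisfies the condition of Theorem \ref{thm:fg}, then $H^*_c(\Omega(X_F))$ is finitely generated. Otherwise $H^D_c(\Omega(X_F))$ has infinite rank.
\end{proposition}

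\begin{proof}
The $\Gamma$-module $C_c(X_F,\Z)$ is induced from the $\Gamma_F$-module $M=C_c(\pi^{-1}W_F,\Z)$. By \eqref{eq:hom}, the groups in question are $H_*(\Gamma_F,M)$ and $H_0(\Gamma_F,M)$.

Let $M^\sharp$ be the module of compactly supported functions on $W_F$ which are polynomials in the $h_{j,a}$ with $j\in I(F)$ and $a\in\Lambda_j$. A lattice point $n$ with $An$ close to a point of $W_F$ lies in $R_F$. So each $g\in M^\sharp$ defines a section of $\E_d$ over $W_F$. Every $f\in M$ arises in this way. To see this, write $f$ as the restriction of a polynomial in the $e_\gamma$, replace $e_\gamma$ by the indicator function of $\gamma+C+\spn F$, and cut off by a large box. Thus $M$ is a subquotient of $M^\sharp$. Moreover, $f$ determines $g$ almost everywhere, because $f=g\circ\pi$ over the points where $g$ is locally constant.

Assume the condition holds. Call $w\in W_F$ a vertex if $v_j\cdot w\in\Lambda_j$ for all $j$ in some basis. By \eqref{eq:fg}, the vertices form finitely many $\Gamma_F$-orbits. Filter $M^\sharp$ by the dimension $p$ of the support. Given an ordered basis, restrict $g$ to the $p$-dimensional subspaces on which all but the first $p$ coordinates are constant, and take successive jumps in those $p$ coordinates. The result is a finite formal sum of vertices, and it is zero if the support has dimension less than $p$. A compactly supported step function on a space of positive dimension has a non-zero jump unless it vanishes almost everywhere. Hence these finitely many maps are jointly injective on the $p$-th quotient of the filtration. Since $\Z[\Gamma_F]$ is Noetherian, $M^\sharp$ and $M$ are finitely generated modules. It follows that $H_*(\Gamma_F,M)$ is a finitely generated group.

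For the converse we first construct boxes. Let $B$ be a basis, and let $\lambda_j=v_j\cdot\delta_j>0$ with $\delta_j\in\Gamma$ for $j\in B$. By \eqref{eq:deep}, choose $\gamma_j$ with $|v_j\cdot\gamma_j|\leq1$ and with $v_i\cdot\gamma_j$ very negative for $i\neq j$. Over any prescribed compact part of $W_F$, the product $\prod_{j\in B}(e_{\gamma_j}-e_{\gamma_j+\delta_j})$ is then represented by the indicator function of
\begin{equation}\label{eq:box}
\prod_{j\in B}[a_j,a_j+\lambda_j),\qquad a_j=v_j\cdot\gamma_j .
\end{equation}
So this box represents an element of $M$.

Now let $J$ be minimal among the independent sets violating \eqref{eq:fg}, and extend it to a basis $B$. The group $(\prod_{j\in J}\Lambda_j)/A_J\Gamma_F$ is infinite. By minimality, the image of each factor $\Lambda_j$ has finite index in it. We can therefore choose $\lambda_j$, for $j\in J$, whose class $t_j$ in $G=\R^J/A_J\Gamma_F$ has infinite order.

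Take successive jumps in the coordinates $J$ and integrate over the remaining ones. This defines a homomorphism from $H_0(\Gamma_F,M)$ to the group ring $\R[G]$. It sends a box \eqref{eq:box} with sides $N\lambda_j$ to a non-zero multiple of a translate of $\prod_{j\in J}(1-[Nt_j])$. Choose a homomorphism $\chi\colon G\to\Q$ with $\chi(t_j)\neq0$ for all $j\in J$. The terms of this product on which $\chi$ is largest and smallest do not cancel, and their values differ by $N\sum_j|\chi(t_j)|$. This is unbounded in $N$. But a subgroup of $\R[G]$ of finite rank is supported in a finite set. Hence $H_0(\Gamma_F,M)$ has infinite rank.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:fg}]
If all faces satisfy the condition, then $H^*_c(\Omega(X))$ is finitely generated, and so is $K^*(\Omega(X))$. Otherwise let $F$ be a maximal face violating it. The set $X_F$ is open in the closed subset $X'=\bigcup_{F'\supset F}X_{F'}$ of $X$, and $\Omega(X'\setminus X_F)$ has finitely generated cohomology. Hence $H^D_c(\Omega(X'))$ has infinite rank. It is a quotient of $H^D_c(\Omega(X))$, because $D$ is the top degree. Therefore $K_0(\A_C)\simeq K^D(\Omega(X))$ has infinite rank.
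\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:lef}, Lemma \ref{lem:skel} applies to $\Psi\colon\Omega(X)^+\to Y_C^+$. With \eqref{eq:thom} it gives the formula for $K_1$. It also shows that $K_0(\A_C)$ and $\tilde K^D(S_C)$ become isomorphic after adding free groups. So $K_0(\A_C)$ is the direct sum of a countable free group and the torsion subgroup of $\tilde K^D(S_C)$. It remains to violate \eqref{eq:fg}.

If there is a mixed facet, there is a dense edge $F$. All facets containing $F$ are irrational, and $D-1$ of their normals are independent. For this set $J$ we get $\sum_{j\in J}\rho_j\geq2D-2>D$. If there is no mixed facet, then some facet, say the $k$-th, is totally irrational. Since $d\geq2$, it contains a face $F$ of codimension two. As $F\neq0$, the rational subspace $R_F$ is not contained in $v_k^\perp$. If $R_F\neq V$, then $J=\{k\}$ violates \eqref{eq:fg}. If $R_F=V$, then $J=I(F)$ does.

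Finally, let $C$ be pointed with dense edges, and let $C^\vee$ be the cone generated by all $v_i$. Then $Y_C$ is the complement of ${\rm int}\,C^\vee\times(\T\setminus0)$ in $C^\vee\times\T$. Since $H^*_c(C^\vee)=0$, we get $H^j_c(Y_C)\simeq H^{j+1-D}_c(\T\setminus0)$. This is zero for $j<D$ and free for $j=D$. The group $H^{D+1}(Y_C^+,S_C)$ consists of cellular cocycles and is also free. Thus the reduced cohomology of $S_C$ is free and concentrated in degree $D$, and the last assertion follows.
\end{proof}

\begin{remark}\label{rem:ss}
Put $N_F=\Z^D\cap F^\perp$, so that $H^1(\T_F)=\Z^D/N_F$. The filtration of $Y_C$ gives a spectral sequence converging to $H^{s+p}_c(Y_C)$, with
\[
E_1^{s,p}\;=\;\bigoplus_{{\rm codim}\,F=s}\ext^p(\Z^D/N_F).
\]
The differential $d_1$ is the signed sum of the quotient maps. Multiplication by $2$ on $\T$ acts by $2^p$ on the $p$-th row, so the higher differentials vanish rationally. In Theorem \ref{thm:main}, the rank of $K_1(\A_C)$ is therefore the sum of the ranks of the $E_2^{s,p}$ with $D-s-p$ positive and odd. \erem
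\end{remark}

\begin{remark}\label{rem:sharp}
Let $C$ be pointed with dense edges and $D\geq3$. The cone $C\times\R$ has mixed facets and is not tame. Its algebra is $\A_C\otimes C(S^1)$, whose $K_1$-group has infinite rank. \erem
\end{remark}

Now let $C\subset\R^3$ be pointed. For an edge $e$ with $\dim R_e=2$, let $Q_e$ be the set of $w\in W_e$ such that $v_j\cdot w\in\Lambda_j$ for some irrational facet $j\in I(e)$. Put
\begin{equation}\label{eq:nu}
\nu_e\;=\;\begin{cases}0&\text{if }\dim R_e=1,\\|Q_e/\Gamma_e|-1&\text{if }\dim R_e=2,\\\infty&\text{if }\dim R_e=3.\end{cases}
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:three}]
The map $\Psi$ sends the spectral sequence of Remark \ref{rem:ss} to that of $\Omega(X)$, whose first page is $\bigoplus_{{\rm codim}F=s}H^{s+p}_c(\Omega(X_F))$. We compare the two face by face. For $F=C$, for $F=0$ and for rational edges, the functions $h_{i,a}$ are constant near each point of $Z_F$. So $X_F=Z_F$ in these cases.

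Let $F$ be the $i$-th facet. On $X_F\cup X_C$ the function $e_\gamma$ depends only on $v_i\cdot\gamma$, and these functions form a strictly decreasing chain indexed by $\Lambda_i$. So $C_c(X_F\cup X_C,\Z)=\Z[\Gamma/P_i]$, and $C_c(X_F,\Z)$ is the augmentation ideal. By \eqref{eq:hom}, the connecting map
\[
H^p(\T)\simeq\ext^{3-p}\Gamma\;\to\;H^{p+1}_c(\Omega(X_F))
\]
is onto with kernel $\ext^{3-p}P_i$. This kernel is $0$ for $p=0$ and $N_F$ for $p=1$. Hence the comparison map is bijective for $p\leq1$. For $p=2$ the connecting map is $v_i\colon\Gamma\to\Lambda_i$.

Let $e$ be an irrational edge. For an irrational facet $k\in I(e)$, the group $P_k$ has rank at most one and injects into $V_e$. So it acts freely and properly there. By Proposition \ref{prop:thin}, $(\F/\Z)|_{Z_e}$ is thin. Thus the comparison map is bijective for $p\leq0$ and injective with free cokernel for $p=1$.

We claim that this cokernel has rank $\nu_e$. If $e$ is dense or lies in a totally irrational facet, this follows from Proposition \ref{prop:rank}. Otherwise $W_e$ is a line, and each irrational facet $j\in I(e)$ has $P_j\simeq\Z$. The lattice points sufficiently close to $w\in W_e$ project to either side of $w$, but not to $w$. So $\F_w/\Z$ is $\Z$ if some $e_\gamma$ jumps at $w$, and zero otherwise. A jump requires $w\in Q_e$. Conversely, suppose $v_j\cdot w=v_j\cdot\gamma$. Adding an element of $P_j$ to $\gamma$ makes the other constraint at $e$ strict at $w$, and then $e_\gamma$ jumps at $w$. By \eqref{eq:ind}, the cokernel is the kernel of a surjection $\Z[Q_e/\Gamma_e]\to H^4_c(\Omega(Z_e))=\Z$. This proves the claim.

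We can now read off the rows for $\Omega(X)$. Row $0$ computes $H^*_c(C^\vee)$ and is exact. Row $1$ is
\[
\Z^3\to\bigoplus_{F\ {\rm facet}}\Z^3/N_F\to\Big(\bigoplus_e\Z^3/N_e\Big)\oplus\Z^{(\nu)},
\]
where the second map lands in the first summand. The first map is injective, and the kernel of the second is ${\rm PL}(\partial C)$. Facets and edges form a cycle, so the cokernel of the second map is $(\Z^3/\sum_eN_e)\oplus\Z^{(\nu)}$. Row $2$ is the injection $A\colon\Gamma\to\bigoplus_i\Lambda_i$, and row $3$ is $H^3(\T)=\Z$.

The second page is thus supported at $(s,p)=(1,1),(2,1),(1,2),(0,3)$, and there are no further differentials. The cohomology of $\Omega(X)$ lies in degrees $2$ and $3$. Hence $K_1(\A_C)\simeq H^2_c(\Omega(X))$ and $K_0(\A_C)\simeq H^3_c(\Omega(X))$. The class $[1]$ maps to a generator of $H^3(\T)$, which gives the stated description. If the $k$-th facet is totally irrational, the cokernel of $A$ is the free group $\bigoplus_{i\neq k}\Lambda_i$, and the sequence splits.
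\end{proof}

\begin{remark}
Torsion can occur even if all facets are totally irrational. Let $n_1,n_2,n_3\in\Z^3$ be primitive and linearly independent, and let $C$ be generated by one generic vector from each plane $n_j^\perp$. Then $K_0(\A_C)\simeq\Z^3/\langle n_1,n_2,n_3\rangle\oplus\Z^{(\infty)}$. \erem
\end{remark}

\section{Chern numbers at irrational boundaries}\label{sec:chern}

This section contains the proof of Theorem \ref{thm:chern}. The normals are linearly independent, and $F$ is the dense face with $I(F)=I$.

\medskip

Here $Z_F=\R^I$, and the boundary algebra of \cite{POS} is $\I_I=e_0(C_0(X_F)\rtimes\Gamma)e_0$. Its trace $\mathcal T_I$ comes from the invariant measure on $X_F$ whose image under $\pi$ is Lebesgue measure. With $\nabla_w$ the derivations of the dual action, the cocycles are
\[
{\rm Ch}_{I,\bf w}(f_0,\dots,f_m)=\sum_{\sigma}{\rm sgn}(\sigma)\,\mathcal T_I\big(f_0\nabla_{w_{\sigma(1)}}f_1\cdots\nabla_{w_{\sigma(m)}}f_m\big),
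\]
where $\sigma$ runs over the permutations of $\{1,\dots,m\}$. The Connes--Thom isomorphism followed by $\pi^*$ gives a map
\[
\theta\colon\ext^*\Z^D=K_*(C^*(\Gamma))\simeq K_{*+r}(C_0(\R^I)\rtimes\Gamma)\to K_{*+r}(\I_I).
\]
We use the duality of Chern cocycles from \cite[Theorem 5.3]{POS2} and \cite[Section 4]{POS}. It states that
\begin{equation}\label{eq:dual}
\langle\theta(\xi),{\rm Ch}_{I,\bf w}\rangle\;=\;c_{m,r}\,\langle v_I\wedge w_1\wedge\dots\wedge w_m,\;\xi_{r+m}\rangle .
\end{equation}
Here $v_I$ is the exterior product of the $v_i$ with $i\in I$, $\xi_{r+m}$ is the component of degree $r+m$, and $c_{m,r}\neq0$ depends only on the normalization of the pairings.

\begin{proof}[\bf Proof of Theorem \ref{thm:chern}]
(i) By Proposition \ref{prop:thin}, $(\F/\Z)|_{Z_F}$ is thin. Hence $H^{D-m}_c(\Omega(X_F))\simeq H^{D-m-r}(\T)\simeq\ext^{r+m}\Z^D$ for $m\geq1$, and $H^D_c(\Omega(X_F))$ is free. The Atiyah--Hirzebruch spectral sequences of $\Omega(Z_F)$ and $\Omega(X_F)$ collapse, since there is no torsion. This gives the decomposition, with $\Delta_I\simeq H^D_c(\Omega(X_F))$. It also shows that
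\begin{equation}\label{eq:gen}
K_*(\I_I)\;=\;\Delta_I+{\rm Im}\,\theta .
\end{equation}
For $r\geq2$ the set $J=I$ violates \eqref{eq:fg}, so $\Delta_I$ has infinite rank by Proposition \ref{prop:rank}. For $r=1$, the module $C_c(X_F,\Z)$ is the augmentation ideal of $\Z[\Gamma]$, as in the proof of Theorem \ref{thm:three}. Its group of coinvariants is $\Gamma$.

(ii) A diagonal projection is represented by a finite union of boxes with corners in $\prod_{i\in I}\Lambda_i$. By \eqref{eq:box}, all positive side lengths in $\Lambda_i$ occur. So $\mathcal T_I(\Delta_I)$ is the stated group. By Connes' formula for the dual trace \cite{Con}, the trace of a class in $K^*(\Omega(Z_F))$ depends only on the component of degree $D$ of its Chern character. Since $\Omega(Z_F)\simeq\R^r\times\T$, that component is the Chern character of a class of filtration $D$. Such a class maps into $\Delta_I$. Hence ${\rm Im}\,\theta$ contributes no further values of the trace. For $m\geq1$ the cocycles vanish on $\Delta_I$, because $\nabla_w$ annihilates the diagonal. Their range follows from \eqref{eq:dual} and \eqref{eq:gen}.

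(iii) Let $\xi\in\ext^{r+m}\Z^D$ with $m\geq1$, and suppose that \eqref{eq:dual} vanishes for all $\bf w$. Then the contraction of $\xi$ with $v_I$ is zero. The coordinates of $v_I$ are independent over $\Q$, so the contraction of $\xi$ with each standard basis element of $\ext^r\Z^D$ is zero. Thus $\xi=0$. The joint range of the cocycles of positive degree therefore has rank $\sum_{m\geq1}\binom D{r+m}$. This is the rank of the free group $K_*(\I_I)/\Delta_I$, so they are jointly injective on it.
\end{proof}

\section{On the classification of cone algebras}

To prove Theorem \ref{thm:class} we recover $\LL$ from the isometries in the stabilization of $\A_C$. In this section $C$ is any closed convex cone with non-empty interior.

\medskip

Let $u_n$ be the canonical unitaries of the crossed product, and put $T_n=e_0u_ne_0$. The space $X$ has a fixed point $\infty$ at which all $e_\gamma$ equal $1$. Evaluation there is the symbol map $\sigma\colon\A_C\to C(\hat\Gamma)$, $T_n\mapsto u_n$. Let $\mathfrak C$ be its kernel. For any $l\in\Gamma\cap{\rm int}\,C$, the projections $e_0-e_{kl}=1-T_{kl}T_{kl}^*$, $k\geq1$, form an approximate unit of $\mathfrak C$.

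\begin{lemma}\label{lem:rad}
The ideal $\mathfrak C$ is the intersection of the maximal ideals of $\A_C$.
\end{lemma}

\begin{proof}
Suppose that a maximal ideal $\mathfrak m$ does not contain $\mathfrak C$. Then $1=a+c$ with $a\in\mathfrak m$ and $c\in\mathfrak C$. Since $cT_{kl}\to0$, we get $T_{kl}^*aT_{kl}\to1$, a contradiction. The reverse inclusion holds because $\A_C/\mathfrak C$ is commutative.
\end{proof}

Let $\KK$ be the algebra of compact operators. Isometries in $1+\KK$ are unitary, so an isometry $W\in1+\A_C\otimes\KK$ has a unitary symbol. The winding numbers of this symbol along the loops of $\hat\Gamma$ form a vector $\wind\sigma(W)\in H^1(\hat\Gamma)=\Gamma$.

\begin{proposition}\label{prop:wind}
The vectors $\wind\sigma(W)$ are exactly the elements of $\LL$.
\end{proposition}

\begin{proof}
For $n\in\LL$, the isometry $T_n\oplus1$ has winding vector $n$. For the converse, recall that $C$ is the intersection of its supporting half-spaces at the boundary points with a unique supporting hyperplane \cite[Theorem 18.8]{Roc}. Let $\xi$ be such a point, with inner unit normal $v$. We must show that $v\cdot\wind\sigma(W)\geq0$.

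The sets $C-t\xi$ increase with $t$, and their union contains the open half-space $\{v\cdot x>0\}$. Choose $t_k$ so that $C$ contains all points $x$ with $v\cdot x\geq1$ within distance $2k$ of $t_k\xi$. Let $B_k$ be the ball of radius $k$ about $t_k\xi$, and let $\beta_k$ be the volume of the disc $B_k\cap v^\perp$. For a free ultrafilter $\omega$ define
\[
\mu(f)\;=\;\lim_{k\to\omega}\beta_k^{-1}\sum_{n\in\Gamma\cap B_k}f(n),\qquad f\in C_c(X\setminus\{\infty\}).
\]
Such an $f$ is supported in a set $(\gamma+\LL)\setminus(\gamma'+\LL)$. Near $B_k$, this set stays within a bounded distance of $v^\perp$. So $\mu$ is an invariant Radon measure, and it defines a densely defined lower semicontinuous trace $\tau$ on $\mathfrak C$.

For $l\in\Gamma\cap{\rm int}\,C$, the set $\LL\setminus(l+\LL)$ contains exactly one point of each coset of $\Z l$. The lines through these cosets meet $v^\perp$ in a set of density $v\cdot l$, counted with multiplicity. Hence $\mu(e_0-e_l)=v\cdot l$. By invariance, $\mu(e_0-e_n)$ is additive in $n$. For all $n\in\Gamma$ it follows that
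\begin{equation}\label{eq:comm}
\tau(1-T_nT_{-n})-\tau(1-T_{-n}T_n)\;=\;\mu(e_0-e_n)\;=\;v\cdot n .
\end{equation}
The operator $T_{m+n}-T_mT_n$ has trace zero unless $m=-n$. It is a partial isometry with support under $e_0(1-e_{-n})\leq e_0-e_{kl}$ for some $k=O(|n|)$. So its trace norm is $O(|n|)$.

Represent the $K_1$-class of $\sigma(W)$ by a smooth invertible matrix function $f=\sum f_nu_n$ with inverse $g=\sum g_nu_n$. Put $T_f=\sum f_nT_n$ and $T_g=\sum g_nT_n$. Then $1-T_fT_g$ and $1-T_gT_f$ are of trace class. We evaluate $\tau$ on the index class of $f$ twice: with the lift $W$, and with the lifts $T_f,T_g$ by the Calder\'on--Fedosov formula. Using \eqref{eq:comm}, this gives
\begin{align*}
\tau(1-WW^*)&=\tau(1-T_fT_g)-\tau(1-T_gT_f)\\
&=\sum_n(v\cdot n)\,{\rm tr}(f_ng_{-n})\;=\;v\cdot\wind\sigma(W).
\end{align*}
The left-hand side is non-negative.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:class}]
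If $gC=C'$, the two semigroups are isomorphic, and so are their algebras. Conversely, Morita equivalent unital $C^*$-algebras are stably isomorphic. By Lemma \ref{lem:rad}, an isomorphism $\A_C\otimes\KK\simeq\A_{C'}\otimes\KK$ descends to an isomorphism $C(\hat\Gamma)\otimes\KK\simeq C(\hat\Gamma')\otimes\KK$. The latter consists of a homeomorphism of the tori and a continuous family of automorphisms of $\KK$. Along a loop such a family is implemented by a strongly continuous loop of unitaries, so it preserves winding numbers. Hence $D=D'$, and by Proposition \ref{prop:wind} the isomorphism $g$ induced on $H^1$ maps $\LL$ onto $\LL'$. Since $C$ is the closure of $\R_+\LL$, we get $gC=C'$.
\end{proof}

\appendix

\section{}

This appendix supplies the two arguments postponed above: the passage from cohomology to $K$-theory, and the treatment of mixed facets.

\begin{lemma}\label{lem:skel}
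Let $\Theta\to Y$ be a pointed map from a compact metrizable space of dimension at most $D$ to a finite complex with $D$-skeleton $S$. Assume that $H^j(Y,\Theta)$ vanishes for $j\leq D$ and is free for $j=D+1$. Then $\tilde K^{D+1}(\Theta)\simeq\tilde K^{D+1}(S)$ and
\[
\tilde K^D(\Theta)\oplus H^{D+1}(Y,S)\;\simeq\;\tilde K^D(S)\oplus H^{D+1}(Y,\Theta).
\]
\end{lemma}

\begin{proof}
Since $\dim\Theta\leq D$, we may deform the map into $S$. The sequence of the triple shows that $H^j(S,\Theta)=0$ for $j<D$. These groups also vanish for $j>D+1$, by dimension. For a pair without cohomology in degrees $\leq j-2$, the Atiyah--Hirzebruch spectral sequence has a natural edge map $\varepsilon\colon K^j\to H^j$, compatible with suspension. We obtain a commutative diagram with exact rows
\[
\xymatrix@C=1.1em{
K^D(S,\Theta)\ar[r]^-{\alpha}\ar[d]^\varepsilon&\tilde K^D(S)\ar[r]\ar[d]^{\varepsilon\delta}&\tilde K^D(\Theta)\ar[r]^-{\beta}\ar[d]^{\varepsilon\delta}&K^{D+1}(S,\Theta)\ar[d]^\varepsilon\\
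H^D(S,\Theta)\ar[r]&H^{D+1}(Y,S)\ar[r]&H^{D+1}(Y,\Theta)\ar[r]&H^{D+1}(S,\Theta)}
\]
whose outer vertical maps are bijective. The lower left map is injective because $H^D(Y,\Theta)=0$, so $\alpha$ is injective. The image of $K^{D+1}(S,\Theta)$ in $\tilde K^{D+1}(S)$ has filtration $D+1$ and is therefore zero. So $\beta$ is onto, and hence the lower right map is onto.

The six-term sequence of $(S,\Theta)$ now gives the first claim. A diagram chase gives the exact sequence
\[
0\to\tilde K^D(S)\to\tilde K^D(\Theta)\oplus H^{D+1}(Y,S)\to H^{D+1}(Y,\Theta)\to0,
\]
which splits because its last term is free.
\end{proof}

From now on $C$ is as in Proposition \ref{prop:mixed}. Since $C$ is pointed, $A$ identifies $V$ with an open subset of $\bar V$. Define sheaves $\E'_k$, $\F'$ and $\F'_k$ on $\bar V$ as before, using functions on $V$ instead of $\Gamma$, and the indicator functions of $\gamma+C$ instead of the $e_\gamma$.

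\begin{lemma}\label{lem:cont}
Restriction of functions to $\Gamma$ identifies $(\F'/\F'_m)|_{\bar V\setminus V}$ with $\F/\F_m$, both extended by zero to $\bar V$.
\end{lemma}

\begin{proof}
The sheaf $\F/\F_m$ vanishes on the discrete set $Z\cap V=\Gamma$. Let $z\in V_F$ with $F\neq0$. If $F$ lies in no mixed facet, both stalks vanish. Otherwise $F$ contains a dense edge, so $Z_F=V_F$. It suffices to show that the same vectors $(h_{i,z_i}(x))_i$ occur near $z$ for $x\in V$ and for $x\in\Gamma$. Moving $x\in V$ slightly in a direction interior to $C$ keeps this vector and makes all the inequalities strict. By Lemma \ref{lem:strata}, there are lattice points converging to the class of the new point in $V_F$. They eventually have the same vector.
\end{proof}

Let $U$ be an intersection of hyperplanes $v_i^\perp$. We call the translates $L$ of $U$ \emph{flats}. If $L=\{A_Jx=a\}$ with $(v_j)_{j\in J}$ independent, then its closure is
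\begin{equation}\label{eq:flat}
\bar L\;=\;\{z\in\bar V\;|\;z_j=a_j\text{ for }j\in J\}.
\end{equation}
Indeed, a sequence converging to such a $z$ can be moved into $L$ by vectors tending to zero. In particular, distinct parallel flats have disjoint closures. We call a subsheaf $\G\subset\Z_{\bar L}$ \emph{monotone} if $\G_z\subset\G_{z+tAc}$ for all $z\in\bar L$, $c\in U\cap C$ and $t\in[0,\infty]$, where $\infty\cdot0=0$.

\begin{lemma}\label{lem:flats}
The sheaf $\F'/\F'_m$ has a finite $\Gamma$-invariant filtration with quotients of the form $\bigoplus_L\G_L$. In each quotient, $L$ runs over the translates of one subspace $U\subset v_k^\perp$ with $k>m$, and $\G_L\subset\Z_{\bar L}$ is monotone.
\end{lemma}

\begin{proof}
For a flat $L$ parallel to $U$, let $\E'_k(L)$ be the sheaf on $\bar L$ of almost everywhere classes of functions on $L$ which are locally polynomials in the $h_{i,a}$, $i\leq k$. Then $\E'_0(L)=\Z_{\bar L}$. Also $\E'_k(V)=\E'_k$, since a small move in a direction interior to $C$ does not change the value of a polynomial.

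If $v_k|_U$ is zero or a multiple of some $v_i|_U$ with $i<k$, then $\E'_k(L)=\E'_{k-1}(L)$. Otherwise the jumps define a map
\[
\E'_k(L)/\E'_{k-1}(L)\;\to\;\bigoplus_{a\in\R}\E'_{k-1}\big(L\cap\{v_k\cdot x=a\}\big).
\]
This map is injective. To see this, work in a box around $z\in\bar L$, whose trace on $L$ is convex. The hyperplanes $v_i\cdot x=z_i$ with $i<k$ cut this trace into convex chambers. A germ without a jump across $v_k\cdot x=z_k$ is constant on each of them.

By induction, $\E'_d/\E'_m$ has a finite filtration, invariant under all translations of $V$, whose quotients embed equivariantly in sums $\bigoplus_L\Z_{\bar L}$ of the required kind. We intersect it with $\F'/\F'_m$. Since the $\bar L$ are disjoint, the new quotients have the form $\bigoplus_L\G_L$.

It remains to prove monotonicity. Each germ of $\E'_d$ outside $\E'_m$ has a \emph{type}, consisting of the first step of the filtration that contains it and its non-zero image in the corresponding $\Z_{\bar L}$. The type is translation invariant. A local section has the same type at all nearby points of that $\bar L$.

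Consider a germ of $\F'$ at $z$ outside $\E'_m$, and let $L$ be the flat through $z$ given by its type. Represent the germ by a polynomial $f$ in the indicator functions of sets $\gamma+C$. We may assume $A\gamma\leq z$, since the others vanish near $z$. Let $c\in U\cap C$ and $z_t=z+tAc$. Near $z_t$, for $0<t\leq\infty$, the indicator function of $\gamma+C$ is the product of the $h_{i,z_i}$ with $v_i\cdot\gamma=z_i$ and $v_i\cdot c=0$. So $f$ agrees near all these points with a single function that is invariant under $\R c$. Its type at $z_t$ equals its type at $z$ for small $t$, hence for all finite $t$.

Since $z_t\to z_\infty$, the germ of $f$ at $z_\infty$ is not in $\E'_m$. Let $L'$ be the flat given by its type. The points $z_t$ share all finite coordinates of $z_\infty$, so they lie in $\bar L'$ by \eqref{eq:flat}. Thus the type at $z_\infty$ is again the same.
\end{proof}

\begin{lemma}\label{lem:acyc}
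If $U\cap C\neq0$ and $\G\subset\Z_{\bar L}$ is monotone, then $H^*_c(\bar L,\G)=0$.
\end{lemma}

\begin{proof}
Fix $0\neq c\in U\cap C$. Call a subset of $\bar L$ stable if it is preserved by $z\mapsto z+tAc$ for all $t\in[0,\infty]$. Let $O$ be open and stable. Every compact subset of $O$ lies in a stable compact set $Q\subset O$. Every point of $\bar L$ has a basis of neighbourhoods with convex trace on $L$, so an open subset of $\bar L$ has the same cohomology as its trace. For any constant coefficients we obtain
\[
H^*_c(O)=\varinjlim_QH^*(\bar L,\bar L\setminus Q)=\varinjlim_QH^*(L,L\setminus Q).
\]
The open set $L\setminus Q$ meets every line of $L$ in direction $c$ in an interval. This interval is non-empty, because $Q$ is bounded below and $Ac\neq0$. Hence $L\setminus Q$ is homotopy equivalent to $L/\R c$, and $H^*_c(O)=0$.

The sets $O_N=\{z\,|\,N\in\G_z\}$, $N\geq1$, are open and stable. The sheaf $\G$ is the increasing union of the extensions by zero of the $\G|_{O_{N!}}$. On $O_N$, intersect $\G$ with a composition series from $\Z$ to $N\Z$. This gives a finite filtration whose quotients are constant sheaves $\Z$ or $\Z/p$ on stable open sets. These have no cohomology with compact supports, and $H^*_c$ commutes with increasing unions.
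\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:mixed}]
Let $\G_L$ be as in Lemma \ref{lem:flats}, and put $P=\Gamma\cap U$ and $\partial L=\bar L\setminus L$. By Lemma \ref{lem:cont} and \eqref{eq:ind}, it suffices to show that $H^j_c((\partial L\times V)/P,\G_L)$ is zero for $j<D$ and free for $j=D$.

If $U\cap C=0$, then $\partial L$ is empty. Otherwise $U\cap C$ is a non-zero face of a mixed facet, so it contains a vector $c$ spanning a dense edge. The bundle $(\bar L\times V)/P\to V/P$ has fibre $\bar L$. Lemma \ref{lem:acyc} therefore gives $H^*_c((\bar L\times V)/P,\G_L)=0$. Since $P$ acts freely and properly on $L$, formula \eqref{eq:shift} yields
\[
H^j_c\big((\partial L\times V)/P,\G_L\big)\;\simeq\;H^{j+1-D}_c(L/P,\G_L).
\]

The vector $c$ does not lie in the proper rational subspace $\spn P$. So the lines in direction $c$ are properly embedded in $L/P$. In particular $L/P$ is connected and not compact, and $H^0_c(L/P,\G_L)\subset H^0_c(L/P)=0$. This settles the degrees $j<D$.

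Consider a compactly supported section of $\Z/\G_L$ on $L/P$. On each line $x+tc$ it vanishes for very negative $t$. Its zero set on the line is open. By monotonicity, this set contains $t_0$ whenever it contains all $t<t_0$. Hence the section vanishes, and $H^0_c(L/P,\Z/\G_L)=0$. It follows that $H^1_c(L/P,\G_L)$ embeds in $H^1_c(L/P)$. The latter group is free, because $L/P$ is the product of a torus and a Euclidean space.
\end{proof}

\end{document}
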